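\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kb}[2]{|e_{#1}\rangle\langle e_{#2}|}

\begin{document}

\title{Pull-through formulae and gapped quantum chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider chains of gapped quantum spins coupled by weak interactions of finite range, and give a short proof of a theorem established, among others, by Fr\"ohlich and Pizzo: the ground state is unique, and the gap above it has a positive lower bound that does not depend on the number of sites. The proof is finite-dimensional linear algebra. If a second low-lying eigenvector existed, a resolvent identity would show that a certain supremum of matrix elements is strictly smaller than itself. No series expansion, fixed-point equation or continuation in the coupling constant is needed.
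\end{abstract}

\section{Introduction: Setting and Results}

This paper is concerned with the two lowest eigenvalues of a quantum chain whose sites are individually gapped and weakly coupled to each other. The aim is to keep these eigenvalues apart \emph{uniformly} in the length of the chain. Ordinary perturbation theory does not achieve this, because the norm of the interaction grows with the length. Fr\"ohlich and Pizzo \cite{FP} solved the problem by block-diagonalizing the Hamiltonian with unitary conjugations attached to longer and longer intervals; (see \cite{DFP} for a recent development of their method).

Theorems of this kind have also been derived from cluster expansions \cite{KeT}, \cite{Y3}, from a KAM-type iteration \cite{DS}, and from quasi-adiabatic continuation \cite{BH}, \cite{MZ}. The simplest earlier proof known to us follows the method of Kirkwood and Thomas \cite{KiT}, as developed by Datta and Kennedy \cite{DK}, Yarotsky \cite{Y1}, \cite[Sect.~2]{Y2}, and Bravyi, DiVincenzo and Loss \cite{BDL}. There one writes the ground state as the exponential of a sum of raising operators applied to the vacuum. One then estimates multiple commutators in a local norm, solves a nonlinear equation for the exponent, and uses the solution to control the rest of the spectrum.

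The proof given here omits these steps, since it never constructs the ground state. It works with the resolvent of the \emph{interacting} Hamiltonian below its spectrum, whose norm is known in advance.

Two of its ingredients are classical. One is the pull-through formula of quantum field theory; see, e.g., \cite{F}, \cite{BFS}. The other is the idea of proving uniqueness by a linear contraction in a supremum norm on correlation functions. This idea underlies the Kirkwood--Salsburg equations \cite[Ch.~4]{R} and the Greenberg--Lanford proof of uniqueness of equilibrium states at high temperature; see \cite{FU}. A second low-lying eigenvector is also excluded by a homogeneous inequality in \cite[Lemma~4]{BDL}, given a solution of the Kirkwood--Thomas equations. What we have not seen elsewhere is the choice of correlation functions in Definition \ref{def-words}, together with Lemma \ref{lem-key}, which closes the estimate.

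\subsection{The family of chains}

The setting is that of \cite{FP}. The state space is
\begin{equation}
\cH^{(N)}:=\bigotimes_{j=1}^{N}\cH_j\,,\qquad \cH_j\simeq\C^M\,,\quad 2\le M<\infty\,.
\end{equation}
We are given a self-adjoint $M\times M$ matrix $H$ and a unit vector $\Omega\in\C^M$ such that
\begin{equation}\label{gaps}
H\Omega=0\,,\qquad H|_{\{\C\Omega\}^{\perp}}\ge 1\,,
\end{equation}
and $H_i$ stands for $H$ acting at site $i$. The Hamiltonian is
\begin{equation}\label{Hamiltonian}
K_N\equiv K_N(t):=\sum_{i=1}^{N}H_i+t\sum_{I}V_I\,,\qquad t\in\mathbb{R}\,.
\end{equation}
Here $I$ runs over the intervals $\{i,\dots,i+k\}\subset\{1,\dots,N\}$ with $k\le\bar k$, for a fixed integer $\bar k$, and
\begin{equation}\label{potential}
V_I=V_I^{\dagger}\ \text{ acts only on the sites in } I\,,\qquad \|V_I\|\le 1\,.
\end{equation}
We put $\ell:=\bar k+1$. Each interval has at most $\ell$ sites, and each site lies in at most $\ell(\ell+1)/2$ intervals.

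\subsection{Main result}

The statement below is the main theorem of \cite{FP}. Its proof is completed in Sect.~\ref{sec-proof}; (see Theorem \ref{main-res}).

\begin{mainthm}
Assume \eqref{gaps} and \eqref{potential}. There is a constant $t_0>0$ such that, whenever $|t|<t_0$ and $N<\infty$,
\begin{enumerate}
\item[(i)] the lowest eigenvalue of $K_N(t)$ is simple; and
\item[(ii)] its distance $\Delta_N(t)$ from the rest of the spectrum is at least $\frac12$.
\end{enumerate}
\end{mainthm}

\begin{rem}
The method of \cite{FP} also yields a description of the ground state in terms of local unitary operators. This description is not part of the theorem, and we do not recover it.
\end{rem}

Sect.~\ref{sec-pull} contains the algebraic identities and Sect.~\ref{sec-proof} the estimate. Together they prove the theorem, with an explicit $t_0$ depending only on $\bar k$ and $M$. The thresholds in \cite{FP} and \cite{Y2} are in fact independent of $M$. In Sect.~\ref{sec-dim} we show that the same argument, with matrix coefficients, gives this as well: one may take $t_0=[2\ell(\ell+1)9^{\ell}]^{-1}$.

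\bigskip
\noindent\textbf{Notation}

\medskip\noindent
1) An operator on some factors of a tensor product is identified with its extension by the identity on the other factors. Scalar products are linear in the second argument.

\medskip\noindent
2) $E_0\le E_1$ are the two lowest eigenvalues of $K_N$, \emph{counted with multiplicity}, and $\psi,\phi$ are corresponding orthonormal eigenvectors. We set $K:=K_N-E_0$ and $\Delta:=E_1-E_0$, so that
\begin{equation}\label{setup}
K\ge0\,,\qquad K\psi=0\,,\qquad K\phi=\Delta\phi\,,\qquad \langle\psi,\phi\rangle=0\,.
\end{equation}
Statements (i) and (ii) together say that $\Delta\ge\frac12$.

\section{Lowering operators, resolvents and words}\label{sec-pull}

\subsection{The pull-through formulae}

Choose an orthonormal basis $e_0=\Omega,e_1,\dots,e_{M-1}$ of $\C^M$ with $He_\alpha=\eps_\alpha e_\alpha$. A \emph{lowering operator} is an operator $a=\kb{0}{\alpha}$, with $\alpha\ge1$, acting at a site $i$. With it we associate
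\begin{equation}\label{def-R}
\eps:=\eps_\alpha\ge1\qquad\text{and}\qquad R:=t\sum_{I\ni i}(V_I\,a-a\,V_I)\,.
\end{equation}
Since $H_ia=0$ and $aH_i=\eps a$, we have
\begin{equation}\label{comm}
(K+\eps)\,a=aK+R\,.
\end{equation}
By a \emph{resolvent} we mean one of the self-adjoint operators
\begin{equation}
G_z:=z\,(K+z)^{-1}\,,\qquad z>0\,.
\end{equation}
By \eqref{setup}, they satisfy $\|G_z\|\le1$ and $G_z\psi=\psi$.

\begin{lem}\label{lem-pull}
Suppose that $\Delta<1$. For every lowering operator $a$ and every $z>0$,
\begin{equation}\label{pull}
aG_z=\frac{G_{z+\eps}\,(z\,a+RG_z)}{z+\eps}\,,\qquad
a\phi=\frac{G_{\eps-\Delta}\,R\phi}{\eps-\Delta}\,,\qquad
a\psi=\frac{G_{\eps}\,R\psi}{\eps}\,.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{comm}, $(K+z+\eps)a=a(K+z)+R$. Multiply by $(K+z+\eps)^{-1}$ on the left and by $G_z$ on the right to get the first identity. Applying \eqref{comm} to $\phi$ and to $\psi$ gives $(K+\eps-\Delta)a\phi=R\phi$ and $(K+\eps)a\psi=R\psi$, which are the other two.
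\end{proof}

\subsection{Words and their matrix elements}

\begin{defn}\label{def-words}
A \emph{letter} is an operator $\frac12\kb{\alpha}{\beta}$, with $0\le\alpha,\beta\le M-1$, acting at one site. A \emph{word} is a finite product of letters and resolvents, in any order; the empty product $1$ is allowed. We set
\begin{equation}
\omega(X):=\langle\psi,X\phi\rangle\,,\qquad \mu:=\sup\big\{\,|\omega(W)|\;:\;W\text{ is a word}\,\big\}\,.
\end{equation}
\end{defn}

Words have norm at most $1$. They span all operators on $\cH^{(N)}$, since products of letters already do, and the functional $\omega$ is not zero. Hence
\begin{equation}\label{mu}
0<\mu\le1\,.
\end{equation}
The small parameter of the proof is
\begin{equation}\label{eta}
\eta:=\ell(\ell+1)\,(2M^2)^{\ell}\,|t|\,.
\end{equation}

\begin{lem}\label{lem-R}
For every $R$ as in \eqref{def-R} and all words $U,W$,
\begin{equation}\label{bound-R}
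|\omega(URW)|\le\eta\mu\,,\qquad |\omega(UR^{\dagger}W)|\le\eta\mu\,.
\end{equation}
\end{lem}

\begin{proof}
The sum in \eqref{def-R} has at most $\ell(\ell+1)/2$ terms. The term labelled by $I$ acts only on $I$. In the product basis it has $M^{2|I|}$ matrix elements, each of modulus at most $2$, and each matrix unit on $I$ is $2^{|I|}$ times a product of letters. Thus $R=\sum_j c_jW_j$, with words $W_j$ and $\sum_j|c_j|\le\eta$. Both $UW_jW$ and $UW_j^{\dagger}W$ are words.
\end{proof}

\section{Inductive control of words, and the gap of $K_N$}\label{sec-proof}

A lowering operator is twice a letter, so the bound $|\omega(UaW)|\le2\mu$ is trivial. The point of the proof is that the factor $2$ can be removed, by moving $a$ to the right until it is absorbed by a letter or reaches $\phi$.

\begin{lem}\label{lem-key}
Suppose that $\Delta<1-\eta$. For every lowering operator $a$ and all words $U,W$,
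\begin{equation}\label{bound-a}
|\omega(UaW)|\le\mu\,.
\end{equation}
\end{lem}

\begin{proof}
We use induction on the number of factors of $W$, for all $U$ at once. If $W=1$, then \eqref{pull} and \eqref{bound-R} give
\[
|\omega(Ua)|=\frac{|\omega(UG_{\eps-\Delta}R)|}{\eps-\Delta}\le\frac{\eta\mu}{1-\Delta}\le\mu\,.
\]
Otherwise there are three cases.
\begin{itemize}
\item[a)] $W=LW'$, with a letter $L$ at the same site as $a$. Then $aL$ is a letter or zero, so $UaW$ is a word or zero.
\item[b)] $W=LW'$, with a letter $L$ at another site. Then $UaW=(UL)\,aW'$, and the induction hypothesis applies.
\item[c)] $W=G_zW'$. By \eqref{pull}, the induction hypothesis and \eqref{bound-R},
\[
|\omega(UaW)|\le\frac{z\,|\omega(UG_{z+\eps}\,aW')|+|\omega(UG_{z+\eps}\,RW)|}{z+\eps}
\le\frac{z+\eta}{z+\eps}\,\mu\le\mu\,,
\]
because $\eta<1\le\eps$. \qedhere
\end{itemize}
\end{proof}

\begin{thm}\label{main-res}
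Assume \eqref{gaps} and \eqref{potential}. If $\eta\le\frac1{2M}$, then $\Delta\ge1-\eta\ge\frac34$, for every $N$. In particular, the theorem of Sect.~1.2 holds with
\[
t_0=\big[\,2M\,\ell(\ell+1)\,(2M^2)^{\ell}\,\big]^{-1}.
\]
\end{thm}

\begin{proof}
Suppose that $\Delta<1-\eta$. Since $G_z\psi=\psi$, resolvents at the left end of a word can be deleted without changing the value of $\omega$. Moreover, $\omega(1)=\langle\psi,\phi\rangle=0$. Therefore $\mu$ is the supremum of $|\omega(LW)|$ over all letters $L=\frac12\kb{\alpha}{\beta}$ and all words $W$. We go through the possibilities for $L$.
\begin{itemize}
\item[1)] If $\alpha\ge1$, then $L=a^{\dagger}L'$, with $a=\kb{0}{\alpha}$ and the letter $L'=\frac12\kb{0}{\beta}$. By \eqref{pull} and \eqref{bound-R},
\[
|\omega(LW)|=|\langle a\psi,L'W\phi\rangle|=\eps^{-1}|\omega(R^{\dagger}G_{\eps}L'W)|\le\eta\mu\,.
\]
\item[2)] If $\alpha=0$ and $\beta\ge1$, then $L$ is half a lowering operator, and $|\omega(LW)|\le\frac12\mu$ by Lemma \ref{lem-key}.
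\item[3)] If $\alpha=\beta=0$, then $L=\frac12-\sum_{\gamma=1}^{M-1}\frac12\kb{\gamma}{\gamma}$, and case 1) gives $|\omega(LW)|\le\frac12\mu+(M-1)\eta\mu$.
\end{itemize}
Taking the supremum, we obtain
\[
\mu\le\Big(\frac12+(M-1)\eta\Big)\mu\le\Big(1-\frac1{2M}\Big)\mu\,,
\]
which contradicts \eqref{mu}.
\end{proof}

\begin{rem}
The number $\mu$ could be very small for large $N$. This does no harm, since every estimate is homogeneous in $\mu$. The full interaction occurs only inside the resolvents, where $K\ge0$ is all that we need to bound it.
\end{rem}

\section{A threshold independent of the on-site dimension}\label{sec-dim}

The proof of the main theorem is complete. In it, $M$ entered only through sums over basis vectors. In this supplementary section we avoid those sums by storing the basis index in an auxiliary space. Since the geometry of the chain played no role, we also allow arbitrary supports.

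\begin{thm}\label{thm-dim}
Assume \eqref{gaps}. In \eqref{Hamiltonian}, let $I$ run over all non-empty subsets of $\{1,\dots,N\}$, with $V_I$ self-adjoint and acting only on $I$. If
\begin{equation}\label{eta-bis}
\eta:=\frac23\,|t|\,\max_i\sum_{I\ni i}9^{|I|}\,\|V_I\|<\frac16\,,
\end{equation}
then $\Delta\ge1-\eta$. In particular, the theorem of Sect.~1.2 holds with $t_0=[2\ell(\ell+1)9^{\ell}]^{-1}$, for all $M$ and $H$.
\end{thm}

\begin{proof}
Throughout this proof $\eta$ is given by \eqref{eta-bis}. Suppose that $\Delta<1-\eta$. We consider three kinds of maps $\cH^{(N)}\otimes\cX\to\cH^{(N)}\otimes\cX'$, where $\cX,\cX'$ are arbitrary finite-dimensional auxiliary Hilbert spaces:
\begin{itemize}
\item a \emph{constant} is a linear map $\cX\to\cX'$ of norm at most $1$;
\item a \emph{letter} at site $i$ is a linear map $\cH_i\otimes\cX\to\cH_i\otimes\cX'$ of norm at most $\frac13$;
\item a \emph{resolvent} is an operator $G_{z,b}:=z(K+b+z)^{-1}$, where $z>0$ and $b\ge0$ is an operator on $\cX=\cX'$.
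\end{itemize}
Each kind is preserved by taking adjoints and by tensoring with the identity of a further auxiliary space. A \emph{word} is a finite composable product of such maps. Let $\mu$ be the supremum of $|\omega(W)|$ over the words that map $\cH^{(N)}=\cH^{(N)}\otimes\C$ to itself; every argument of $\omega$ below is understood to map this space to itself. As before, $0<\mu\le1$.

\medskip\noindent
\emph{Pull-through formulae.} Let $P$ be the orthogonal projection onto $\C\Omega$, and $P^{\perp}:=1-P$. Take $\cY:=\{\C\Omega\}^{\perp}$ as an auxiliary space, carrying the operator $h:=H|_{\cY}\ge1$. At site $i$ we now use a single lowering operator,
\[
a:\cH_i\to\cH_i\otimes\cY\,,\qquad av:=\Omega\otimes P^{\perp}v\,.
\]
It satisfies $a^{\dagger}a=P^{\perp}$, $H_ia=0$ and $aH_i=ha$. Hence $(K+h)a=aK+R$, with $R$ defined as in \eqref{def-R}. The computation in Lemma \ref{lem-pull} gives
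\begin{equation}\label{pull-bis}
\begin{gathered}
aG_{z,b}=\frac{G_{z+1,\,b+h-1}\,(z\,a+RG_{z,b})}{z+1}\,,\\
a\phi=\frac{G_{1-\Delta,\,h-1}\,R\phi}{1-\Delta}\,,\qquad
a\psi=G_{1,\,h-1}\,R\psi\,.
\end{gathered}
\end{equation}

\medskip\noindent
\emph{Proof of \eqref{bound-R}.} Fix $I\ni i$ and put $X:=V_Ia-aV_I$. For $j\in I\setminus\{i\}$, let $\cX_j$ be an auxiliary copy of $\cH_j$, and let $J_j:\cH_j\to\cH_j\otimes\cX_j$ be the isometry $v\mapsto\Omega\otimes v$. Let $J$ be the product of the $J_j$, and let $X'$ be the map $X$ acting on the copies $\cX_j$ in place of the spaces $\cH_j$. The only site on which $X'$ acts is $i$. We have $JX=X'J$, so $X=J^{\dagger}X'J$ is a product of $2|I|-1$ one-site maps. As $\|X'\|\le2\|V_I\|$, it equals $2\|V_I\|\,3^{2|I|-1}$ times a word. Summing over $I\ni i$ gives \eqref{bound-R}.

\medskip\noindent
\emph{Proof of \eqref{bound-a}.} We repeat the induction of Lemma \ref{lem-key}, using \eqref{pull-bis}. The empty word gives $\eta\mu/(1-\Delta)\le\mu$. If $L$ is a letter at site $i$, so is $aL$. If $F$ is a constant or a letter at another site, then $aF=(F\otimes1_{\cY})\,a$. A resolvent gives $\frac{z+\eta}{z+1}\mu\le\mu$.

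\medskip\noindent
\emph{The contradiction.} Constants and resolvents send a vector $\psi\otimes x$ to a vector of the same form, without increasing its norm. So $\omega$ vanishes on words without letters. Any other word can be written as $W_0L_0W$, with $L_0$ its leftmost letter, and $W_0^{\dagger}\psi=\psi\otimes x_0$ with $\|x_0\|\le1$. Then $\omega(W_0L_0W)=\omega(LW)$, where $L:=\langle x_0|L_0$ is a letter of the form $\cH_i\otimes\cX\to\cH_i$. Define constants $c:\cX\to\C$ and $d:\cY\otimes\cX\to\C$, and a letter $L'$, by
\[
c(x):=3\langle\Omega,L(\Omega\otimes x)\rangle\,,\quad
d(y\otimes x):=3\langle\Omega,L(y\otimes x)\rangle\,,\quad
L':=\tfrac12\,a\,(L-\tfrac13c)\,.
\]
Then $P(L-\frac13c)=\frac13\,da$ and $P^{\perp}(L-\frac13c)=2a^{\dagger}L'$, so that
\[
L=\tfrac13\,c+\tfrac13\,da+2\,a^{\dagger}L'\,.
\]
By the last identity in \eqref{pull-bis}, followed by \eqref{bound-a} and \eqref{bound-R},
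\[
|\omega(LW)|\le\tfrac13|\omega(cW)|+\tfrac13|\omega(daW)|+2\,|\omega(R^{\dagger}G_{1,\,h-1}L'W)|
\le\big(\tfrac23+2\eta\big)\mu\,.
\]
Thus $\mu\le(\frac23+2\eta)\mu$, which is impossible for $\eta<\frac16$.

Finally, for the chains of Sect.~1.1 we have $\eta\le\frac13\ell(\ell+1)9^{\ell}|t|$. This gives the stated value of $t_0$.
\end{proof}

\begin{thebibliography}{BDL}

\bibitem[BFS]{BFS} V. Bach, J. Fr\"ohlich, I. M. Sigal, \emph{Renormalization group analysis of spectral problems in quantum field theory}, Adv. Math. 137 (1998), 205--298.

\bibitem[BDL]{BDL} S. Bravyi, D. DiVincenzo, D. Loss, \emph{Polynomial-time algorithm for simulation of weakly interacting quantum spin systems}, Commun. Math. Phys. 284 (2008), 481--507; arXiv:0707.1894.

\bibitem[BH]{BH} S. Bravyi, M. B. Hastings, \emph{A short proof of stability of topological order under local perturbations}, Commun. Math. Phys. 307 (2011), 609--627; arXiv:1001.4363.

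\bibitem[DK]{DK} N. Datta, T. Kennedy, \emph{Expansions for one quasiparticle states in spin 1/2 systems}, J. Stat. Phys. 108 (2002), 373--399.

\bibitem[DFP]{DFP} S. Del Vecchio, J. Fr\"ohlich, A. Pizzo, \emph{A uniform spectral gap for a one-dimensional interacting insulator}, arXiv:2612.39955.

\bibitem[DS]{DS} W. De Roeck, M. Sch\"utz, \emph{An exponentially local spectral flow for possibly non-self-adjoint perturbations of non-interacting quantum spins, inspired by KAM theory}, Lett. Math. Phys. 107 (2017), 505--532.

\bibitem[F]{F} J. Fr\"ohlich, \emph{On the infrared problem in a model of scalar electrons and massless, scalar bosons}, Ann. Inst. H. Poincar\'e A 19 (1973), 1--103.

\bibitem[FP]{FP} J. Fr\"ohlich, A. Pizzo, \emph{Lie-Schwinger block-diagonalization and gapped quantum chains}, arXiv:1812.02457.

\bibitem[FU]{FU} J. Fr\"ohlich, D. Ueltschi, \emph{Some properties of correlations of quantum lattice systems in thermal equilibrium}, J. Math. Phys. 56 (2015), 053302; arXiv:1412.2534.

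\bibitem[KeT]{KeT} T. Kennedy, H. Tasaki, \emph{Hidden symmetry breaking and the Haldane phase in $S=1$ quantum spin chains}, Commun. Math. Phys. 147 (1992), 431--484.

\bibitem[KiT]{KiT} J. R. Kirkwood, L. E. Thomas, \emph{Expansions and phase transitions for the ground state of quantum Ising lattice systems}, Commun. Math. Phys. 88 (1983), 569--580.

\bibitem[MZ]{MZ} S. Michalakis, J. P. Zwolak, \emph{Stability of frustration-free Hamiltonians}, Commun. Math. Phys. 322 (2013), 277--302; arXiv:1109.1588.

\bibitem[R]{R} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, New York, 1969.

\bibitem[Y1]{Y1} D. A. Yarotsky, \emph{Perturbations of ground states in weakly interacting quantum spin systems}, J. Math. Phys. 45 (2004), 2134--2152.

\bibitem[Y2]{Y2} D. A. Yarotsky, \emph{Quasi-particles in weak perturbations of non-interacting quantum lattice systems}, arXiv:math-ph/0411042.

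\bibitem[Y3]{Y3} D. A. Yarotsky, \emph{Ground states in relatively bounded quantum perturbations of classical lattice systems}, Commun. Math. Phys. 261 (2006), 799--819; arXiv:math-ph/0412040.

\end{thebibliography}

\end{document}
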